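\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{theorem}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\theoremstyle{definition}
\newtheorem*{claim}{Claim}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\LL}{\operatorname{L}}
\newcommand{\dpr}{^{\prime\prime}}

\begin{document}

\title[Maximal amenability from a trace class estimate]{Maximal amenability in free Bogoljubov crossed products from a trace class estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Houdayer proved that $\LL(G)$ is maximal amenable in $\Gamma(H_\R)\dpr \rtimes_\pi G$ when $\pi$ is a faithful mixing orthogonal representation of a countable infinite abelian group $G$. We deduce this theorem in a few lines from an elementary inequality in which no group appears: a unital completely positive map from $\Gamma(H_\R)\dpr$ into an amenable tracial von Neumann algebra is controlled by a single trace class operator on the complexification of $H_\R$. The proof uses no central sequences, central states, almost orthogonal families or Wick products.
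\end{abstract}

\subjclass[2020]{46L10; 46L54; 46L55}

\keywords{Maximal amenability; Free Bogoljubov actions; Completely positive maps; Trace class operators}

\maketitle

\section{Introduction}

We call a tracial von Neumann algebra $(P, \tau)$ {\em amenable} when $P$ is the range of a contractive idempotent on $\B(\LL^2(P))$. An amenable subalgebra is {\em maximal amenable} when no strictly larger von Neumann subalgebra is amenable. The basic example, due to Popa \cite{popa}, is the subalgebra of a free group factor generated by one of the free generators. His proof studies central sequences through what is now called the {\em asymptotic orthogonality property}.

Houdayer \cite{houdayer-exotic} applied Popa's method to the crossed product $\Gamma(H_\R)\dpr \rtimes_\pi G$ of the free Bogoljubov action of an orthogonal representation $\pi : G \to \mathcal O(H_\R)$. He showed that $\LL(G)$ is maximal amenable when $G$ is countable, infinite and abelian and $\pi$ is faithful and {\em mixing}, meaning that $\pi(g) \to 0$ weakly as $g \to \infty$. Taking $G = \Z$, he obtained a continuum of maximal amenable masas with pairwise non-isomorphic bimodules. In \cite[Theorem D]{houdayer-structure}, he extended the result to amenable groups and {\em weakly mixing} representations, which are those such that $\pi(g_n) \to 0$ weakly for some sequence $(g_n)$ in $G$.

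The purpose of this paper is to give a short proof of the following statement, which contains the main theorem of \cite{houdayer-exotic}. Faithfulness of $\pi$, which makes the crossed product a factor, is not needed.

\begin{theorem}
For every weakly mixing orthogonal representation $\pi : G \to \mathcal O(H_\R)$ of a countable amenable group, the subalgebra $\LL(G) \subset \Gamma(H_\R)\dpr \rtimes_\pi G$ is maximal amenable. This holds in particular when $G$ is infinite abelian and $\pi$ is mixing.
\end{theorem}

The proof rests on one inequality (see Theorem \ref{estimate}). Let $P$ be {\em any} amenable von Neumann subalgebra of the crossed product. There is a positive trace class operator $D$ on the complexification $H$ of $H_\R$ such that
$$\|E_P(y)\|_2 \leq 2 \, \|y\|_\infty \Tr(D q_K)^{1/2}$$
whenever $y$ is a trace zero polynomial in the semicircular variables of a finite dimensional subspace $K_\R \subset H_\R$. Here $q_K$ is the projection of $H$ onto the complexification of $K_\R$. If we replace $y$ by its conjugate under $g_n$, the right-hand side tends to $0$ because $D$ is compact. If $P$ contains $\LL(G)$, the left-hand side does not change. So $E_P(y) = 0$, and the Theorem follows.

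Let us compare this with earlier work. The proof in \cite{houdayer-exotic} combines estimates on $\varepsilon$-orthogonal subspaces, an analysis of the ultrapower, Connes' theorem \cite{connes} and the singularity of $\LL(G)$. Boutonnet and Carderi \cite{BC} later found that maximal amenability can be proved with {\em central states} in place of central sequences. Their idea was adapted to free products by Ozawa \cite{ozawa} and to amalgamated free products by Boutonnet and Houdayer \cite{BH}. Building on \cite{BH}, Krogager and Vaes \cite[Theorem 5.1]{KV} proved a generalization of the Theorem to operator-valued semicircular systems. Theirs is the simplest earlier proof that we know, and the closest to ours.

From \cite{BH, KV} we borrow the idea of extending $E_P$ to a non-normal map and testing the extension on operators that detect the first letter of a word. In particular, Lemma \ref{first-letter} is the Fock space form of an identity in the proof of the main theorem of \cite{BH}. The resulting splitting of $y$ into two pieces is of the kind used for free generators by Haagerup and Pisier \cite{HP}.

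The main work in \cite{BH, KV} is to show that a central state {\em vanishes} on these first letter operators. This is done with intertwining theory in \cite{BH}, and by constructing large almost orthogonal families of translates in \cite{KV}. Here that step disappears. We ask for no invariance of our state and do not show that it vanishes anywhere. We only use that {\em every} positive functional on $\B(H)$ is given on the compact operators by a trace class operator. This is special to scalar-valued semicircular systems, and we do not reprove the operator-valued theorem of \cite{KV}.

The proof of the Theorem occupies Sections \ref{section-estimate} and \ref{section-proof}. Section \ref{section-complement} is not needed for it. There we check that the same tools also give the asymptotic orthogonality property and the description of all intermediate subalgebras obtained in \cite{houdayer-exotic}.

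\section{Preliminaries}

\subsection{Three standard facts}\label{facts}

Traces on von Neumann algebras are faithful normal tracial states, and $\|x\|_2 = \tau(x^*x)^{1/2} = \|x^*\|_2$. We write $E_P$ for the trace-preserving conditional expectation onto a von Neumann subalgebra $P$, and ucp for unital completely positive. We use the following textbook facts (see \cite[Sections 1.5 and 1.6]{BO} for the first two).
\begin{enumerate}
\item[(a)] If $P$ is amenable and $Q \subset \B(\mathcal F)$ is a von Neumann algebra, then every ucp map $Q \to P$ has a ucp extension $\B(\mathcal F) \to P$. Indeed, Arveson's theorem gives a ucp extension with values in $\B(\LL^2(P))$. We compose it with the contractive idempotent onto $P$, which is ucp by Tomiyama's theorem.
\item[(b)] Every ucp map $\Phi$ satisfies $\Phi(T)^*\Phi(T) \leq \Phi(T^*T)$.
\item[(c)] For every positive functional $\psi$ on $\B(H)$, there is a positive trace class operator $D$ such that $\psi(T) = \Tr(DT)$ for all compact $T$. This is the duality between compact and trace class operators.
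\end{enumerate}

\subsection{Free Bogoljubov actions \cite{VDN}}

Fix a separable real Hilbert space $H_\R$ with complexification $H$. Its full Fock space is
$$\mathcal F = \C\Omega \oplus \bigoplus_{n \geq 1} H^{\otimes n} = \C\Omega \oplus (H \otimes \mathcal F),$$
where $e \otimes \Omega = e$. The creation operators $\ell(e) : \xi \mapsto e \otimes \xi$ satisfy $\ell(e)^*\Omega = 0$ and $\ell(e)^*\ell(f) = \langle f, e\rangle 1$. The operators $W(e) = \ell(e) + \ell(e)^*$, $e \in H_\R$, generate a von Neumann algebra $Q = \Gamma(H_\R)\dpr \subset \B(\mathcal F)$ with trace $\tau(y) = \langle y\Omega, \Omega\rangle$.

Operators on $H$ act on the first letter of a tensor through the $\ast$-homomorphism
$$\iota : \B(H) \to \B(\mathcal F) : T \mapsto 0 \oplus (T \otimes 1).$$
For a finite dimensional subspace $K_\R \subset H_\R$ with complexification $K$, we denote by
\begin{itemize}
\item $q_K$ the orthogonal projection of $H$ onto $K$;
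\item $p_K = \iota(q_K)$ the orthogonal projection of $\mathcal F$ onto $K \otimes \mathcal F$;
\item $\mathcal P(K_\R)$ the space of {\em trace zero} noncommutative polynomials in the $W(e)$, $e \in K_\R$.
\end{itemize}
Since the polynomials are strongly dense in $Q$, the union of the spaces $\mathcal P(K_\R)$ is dense in $\LL^2(Q) \ominus \C$.

Let $\pi : G \to \mathcal O(H_\R)$ be an orthogonal representation of a countable group, extended to $H$ by linearity. Put $\rho(g) = 1 \oplus \bigoplus_{n \geq 1} \pi(g)^{\otimes n}$. The {\em free Bogoljubov action} $\sigma_g = \Ad \rho(g)$ on $Q$ preserves $\tau$ and sends $W(e)$ to $W(\pi(g)e)$. It therefore sends $\mathcal P(K_\R)$ onto $\mathcal P(\pi(g)K_\R)$.

The crossed product $M = Q \rtimes_\pi G$ is generated by $Q$ and the canonical unitaries $u_g$ of $\LL(G)$, with $u_g y u_g^* = \sigma_g(y)$ and $\tau(y u_g) = \delta_{g, 1}\tau(y)$ for $y \in Q$. The elements $y u_h$, where $h \in G$ and $y$ belongs to some $\mathcal P(K_\R)$, span a dense subspace of $\LL^2(M) \ominus \LL^2(\LL(G))$.

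\section{The trace class estimate}\label{section-estimate}

No group is involved in this section. Freeness is used only through the next lemma.

\begin{lem}\label{first-letter}
If $y \in \mathcal P(K_\R)$, then $(1 - p_K) \, y \, (1 - p_K) = 0$.
\end{lem}

\begin{proof}
Let $\zeta \in (1 - p_K)\mathcal F$, so that $\ell(e)^*\zeta = 0$ for all $e \in K$. On the linear span of $\Omega$ and the tensors with all letters in $K$, define a linear map $V$ by
$$V\Omega = \zeta \quad \text{and} \quad V(e_1 \otimes \cdots \otimes e_n) = \ell(e_1) \cdots \ell(e_n)\zeta.$$
For $e \in K$, we have $\ell(e) V = V \ell(e)$ and, because $\ell(e)^*\zeta = 0$, also $\ell(e)^* V = V\ell(e)^*$. Hence $y\zeta = V(y\Omega)$. Since $\tau(y) = 0$, the vector $y\Omega$ has no component along $\Omega$. Thus $y\zeta \in K \otimes \mathcal F = p_K \mathcal F$.
\end{proof}

\begin{theo}\label{estimate}
Let $(P, \tau)$ be an amenable tracial von Neumann algebra and $\Phi : \Gamma(H_\R)\dpr \to P$ a ucp map. There is a positive trace class operator $D$ on $H$ such that
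$$\|\Phi(y)\|_2 \leq 2 \, \|y\|_\infty \Tr(D q_K)^{1/2}$$
for all finite dimensional subspaces $K_\R \subset H_\R$ and all $y \in \mathcal P(K_\R)$.
\end{theo}

\begin{proof}
By (a), we may extend $\Phi$ to a ucp map $\B(\mathcal F) \to P$. Applying (c) to the positive functional $\tau \circ \Phi \circ \iota$, we get $D$ such that $\tau(\Phi(p_K)) = \Tr(D q_K)$ for all $K_\R$.

Fix $y \in \mathcal P(K_\R)$ and write $p = p_K$. For every $S \in \B(\mathcal F)$, (b) gives
$$\|\Phi(pS^*)\|_2^2 = \|\Phi(Sp)\|_2^2 \leq \tau(\Phi(pS^*Sp)) \leq \|S\|_\infty^2 \Tr(D q_K).$$
By Lemma \ref{first-letter}, we have $y = yp + py(1 - p)$. It remains to apply the above bound to each of the two terms.
\end{proof}

\section{Proof of the Theorem}\label{section-proof}

\begin{proof}[Proof of the Theorem]
The algebra $\LL(G)$ is amenable because $G$ is. Let $P$ be an amenable von Neumann algebra with $\LL(G) \subset P \subset M$, and let $D$ be given by Theorem \ref{estimate} for $\Phi = E_P|_Q$. Choose $g_n \in G$ such that $\pi(g_n) \to 0$ weakly.

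Let $y \in \mathcal P(K_\R)$ and let $e_1, \dots, e_d$ be an orthonormal basis of $K$. Since $D$ is compact,
\begin{equation}\label{decay}
\Tr(D q_{\pi(g_n)K}) = \sum_{j = 1}^d \langle D \pi(g_n)e_j, \pi(g_n)e_j\rangle \longrightarrow 0.
\end{equation}
Since $u_{g_n} \in P$ and $u_{g_n} y u_{g_n}^* \in \mathcal P(\pi(g_n)K_\R)$, we obtain
$$\|E_P(y)\|_2 = \|E_P(u_{g_n} y u_{g_n}^*)\|_2 \leq 2 \, \|y\|_\infty \Tr(D q_{\pi(g_n)K})^{1/2} \longrightarrow 0.$$
Hence $E_P(y u_h) = E_P(y) u_h = 0$ for all $h \in G$. By density, $P$ is orthogonal to $\LL^2(M) \ominus \LL^2(\LL(G))$, that is, $P = \LL(G)$.
\end{proof}

\section{A complement on intermediate subalgebras}\label{section-complement}

We now recover the two finer statements \cite[Theorems 3.2 and 4.1]{houdayer-exotic}. The second one is proved there using solidity of $M$, which we will not need. In this section, $G$ is countable, infinite and abelian, $\pi$ is mixing, $A = \LL(G)$ and $\omega$ is a free ultrafilter on $\N$. For a subalgebra $N \subset M$, we say that a $\|\cdot\|_\infty$-bounded sequence $(x_n)$ in $M$ is $N$-{\em central} if $\lim_{n \to \omega} \|a x_n - x_n a\|_2 = 0$ for all $a \in N$. We say that it is {\em weakly null} if $x_n \to 0$ weakly in $\LL^2(M)$ as $n \to \omega$.

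\begin{prop}\label{AOP}
We have $A' \cap M = A$. Moreover, if $(x_n)$ and $(z_n)$ are $A$-central and $(z_n)$ is weakly null, then
$$\lim_{n \to \omega} \langle a x_n, z_n b\rangle = 0 \quad \text{for all } a \in M \ominus A \text{ and } b \in M.$$
\end{prop}

This contains the asymptotic orthogonality property. Indeed, the weak limit of an $A$-central sequence $(z_n)$ lies in $A' \cap M = A$, so it is zero as soon as $\lim_{n \to \omega}\|E_A(z_n)\|_2 = 0$.

\begin{proof}
Identify $\LL^2(M)$ with $\mathcal F \otimes \ell^2(G)$ through $y u_h \mapsto y\Omega \otimes \delta_h$, and let $\B(\mathcal F)$ act on the first tensor factor. As $G$ is abelian, conjugation by $u_g$ becomes $\rho(g)$. Note that $\rho(g) p_K \rho(g)^* = p_{\pi(g)K}$.

For an $A$-central sequence $(x_n)$, the positive functional
$$\psi : \B(H) \to \C : T \mapsto \lim_{n \to \omega} \langle \iota(T) x_n, x_n\rangle$$
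therefore satisfies $\psi(q_K) = \psi(q_{\pi(g)K})$ for all $g \in G$. By (c) and the computation \eqref{decay}, we get $\psi(q_K) = 0$, that is,
\begin{equation}\label{no-mass}
\lim_{n \to \omega} \|p_K x_n\|_2 = 0 \quad \text{for all finite dimensional } K_\R \subset H_\R.
\end{equation}
For constant sequences, this says that $A' \cap M \subset \C\Omega \otimes \ell^2(G)$, so $A' \cap M = A$.

Let $M_0$ be the algebra generated by all the $W(f)$ and $u_g$, and let $R(b)$ denote right multiplication by $b$ on $\LL^2(M)$. We show that $[p_K, R(b)]$ is compact for $b \in M_0$. It is enough to treat the generators, and $R(u_g)$ commutes with $p_K$. For $f \in H_\R$, let $r(f) : \xi \mapsto \xi \otimes f$ be the right creation operator on $\mathcal F$. Right multiplication by $W(f)$ on $\LL^2(Q) = \mathcal F$ is $r(f) + r(f)^*$, whence
$$R(W(f)) = \bigoplus_{h \in G} \left( r(\pi(h)f) + r(\pi(h)f)^* \right).$$
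Now $[p_K, r(f)]$ is the operator $\xi \mapsto \langle \xi, \Omega\rangle q_K f$. So $[p_K, R(W(f))]$ is a direct sum over $h \in G$ of operators of rank at most $2$ and norm at most $2\|q_K \pi(h) f\|$. It is compact because $\pi$ is mixing.

Let $b \in M_0$ and $a = y u_g$ with $y \in \mathcal P(K_\R)$. Since $(z_n)$ is weakly null and satisfies \eqref{no-mass}, compactness gives $\lim_{n \to \omega} \|p_K(z_n b)\|_2 = 0$. The sequence $(u_g x_n)$ is $A$-central, so it also satisfies \eqref{no-mass}. By Lemma \ref{first-letter},
$$\lim_{n \to \omega} \langle a x_n, z_n b\rangle = \lim_{n \to \omega} \langle y (1 - p_K)(u_g x_n), (1 - p_K)(z_n b)\rangle = 0.$$
The general case follows by linearity and density, since
$$|\langle a x_n, z_n b\rangle| \leq \|a\|_2 \, \|b\|_2 \, \|x_n\|_\infty \, \|z_n\|_\infty. \qedhere$$
\end{proof}

The passage from asymptotic orthogonality to the next statement follows Popa's argument in \cite{popa}.

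\begin{theo}
Every von Neumann algebra $P$ with $A \subset P \subset M$ has a central projection $c_0$ such that $P c_0 = A c_0$ and $P(1 - c_0)$ is a direct sum of at most countably many ${\rm II_1}$ factors without property Gamma.
\end{theo}

\begin{proof}
Let $c_0 \in P$ be the projection onto the common kernel of the elements of $P \ominus A$. Since $P \ominus A$ is an $A$-bimodule, $c_0 \in A' \cap M = A$. Since $P \ominus A$ is selfadjoint, $c_0$ annihilates it on both sides. Thus $c_0$ is central in $P$ and $P c_0 = A c_0$.

\begin{claim}
If $c \in \mathcal Z(P)$ is a projection and $Pc$ contains a weakly null $P$-central sequence of unitaries $(v_n)$, then $c \leq c_0$.
\end{claim}

Indeed, for every $a \in P \ominus A$, Proposition \ref{AOP} gives
$$\|a c\|_2^2 = \lim_{n \to \omega} \langle a v_n, a v_n\rangle = \lim_{n \to \omega} \langle a v_n, v_n a\rangle = 0.$$

A diffuse abelian von Neumann algebra contains a weakly null sequence of unitaries. By the Claim, $\mathcal Z(P)(1 - c_0)$ is therefore atomic. It has at most countably many minimal projections. If $c$ is one of them, then $Pc$ is a finite factor containing the diffuse algebra $Ac$, so it is of type ${\rm II_1}$. If $Pc$ had property Gamma, it would contain a $P$-central sequence of trace zero unitaries. The weak limit of this sequence would be a multiple of $c$ with trace zero, hence zero, contradicting the Claim.
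\end{proof}

\end{document}
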